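\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{note}[lemma]{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BV}{\mathbf{HH}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}

\title{String topology for flag manifolds and toric manifolds}
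\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2009 Hepworth computed the integral string topology BV algebra of complex projective space. We extend this to all complex Grassmannians and partial flag manifolds, with coefficients in any commutative ring. The answer is the Hochschild cohomology of the cohomology ring, with its BV operator conjugated by an explicit unit of order at most two. For homogeneous spaces of positive Euler characteristic we show that no correction is needed at odd good primes, and that the description fails at torsion primes. We also give explicit integral models for the BV algebra of every toric manifold, and of every simply connected closed manifold whose cohomology is a torsion-free complete intersection generated by Chern classes.
\end{abstract}

\section{Introduction}

\subsection{Background and results}\label{Results}

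Let $LM$ be the free loop space of a closed oriented $m$-manifold $M$. By work of Chas and Sullivan \cite{CS}, the loop product and the operator $\Delta$ induced by rotation of loops make $\LH_*(LM)=H_{*+m}(LM)$ a Batalin--Vilkovisky (BV) algebra. For complex projective space the ring was found by Cohen, Jones and Yan, and the operator by Hepworth.

\begin{theorem*}[\cite{CJY}, \cite{Hep}]
There are generators of degrees $|c|=-2$, $|w|=-1$ and $|v|=2n$ such that
\[\LH_*(L\CP^n;\Z)=\Lambda[w]\otimes\Z[c,v]\big/\big(c^{n+1},\ c^nw,\ (n+1)c^nv\big),\]
$\Delta(c^pv^q)=0$, and
\begin{equation}\label{HepFormula}
\Delta(c^pwv^q)=[(n-p)+q(n+1)]\,c^pv^q+(q+1)\tbinom{n+1}{2}c^{n+p}v^{q+1}.
\end{equation}
\end{theorem*}

Our first aim is to replace $\CP^n$ by an arbitrary partial flag manifold
\[M=U(n)/(U(n_1)\times\dots\times U(n_t)).\]
Let $V_1,\dots,V_t$ be its tautological bundles and $P$ the polynomial ring on their Chern classes. Then $A=H^*(M;\Z)$ is $P/(f_1,\dots,f_n)$, where $f_j=c_j(V_1\oplus\dots\oplus V_t)$. Poincar\'e duality identifies the Hochschild cochains of $A$ with the dual of its Hochschild chains. The dual of Connes' operator $B$ is therefore an operator $\Delta_0$ on $HH^*(A)$, and this is a BV operator \cite{Tra}. It depends only on the ring $A$. We grade Hochschild cohomology by total degree.

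Choose a graded additive section $a\mapsto\tilde a$ of $P\to A$, and write
\begin{equation}\label{Cocycles}
\tilde a\,\tilde b-\widetilde{ab}=\sum_j g_j(a,b)f_j .
\end{equation}
Each $g_j$, regarded as taking values in $A$, is a Hochschild $2$-cocycle. The class of $g_1$ has total degree zero, and we call it $\zeta$.

\begin{TheoremA}
Let $M=U(n)/(U(n_1)\times\dots\times U(n_t))$ and let $R$ be any commutative ring. There is a ring isomorphism $\LH_*(LM;R)\cong HH^{-*}(A\otimes R)$ under which
\[\Delta(\alpha)=u\,\Delta_0(u\alpha),\qquad u=(1+\zeta)^{\binom n2}.\]
The class $\zeta$ is nilpotent and $(1+\zeta)^n=1$. Hence $u^2=1$, and $u=1$ if $n$ is odd or $2$ is invertible in $R$.
\end{TheoremA}

The same method applies to other groups. For a compact simply connected simple Lie group $G$, put $N_G=2$ if $G$ is classical, $N_G=30$ if $G=E_8$, and $N_G=6$ otherwise.

\begin{TheoremB}
There is an isomorphism of BV algebras
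\[\LH_*(LM;R)\cong\big(HH^{-*}(H^*(M;R)),\Delta_0\big)\]
in each of the following cases:
\begin{enumerate}
\item $M=G/H$ with $H$ closed, connected and of maximal rank, and $N_G$ is invertible in $R$;
\item $M=Sp(n)/(Sp(n_1)\times\dots\times Sp(n_t))$ with $\sum n_i=n$, and $R$ is arbitrary.
\end{enumerate}
If $H^*(G;\Z)$ has $p$-torsion and $T$ is a maximal torus, then for $M=G/T$ and $R=\F_p$ the two sides are not isomorphic even as graded vector spaces.
\end{TheoremB}

In general the cohomology ring has to be replaced by a deformation of it. Fix a subring $k\subset\Q$. An \emph{even algebra} is a connected commutative graded $k$-algebra, concentrated in even degrees and free of finite rank in each. Suppose that $P$ and $A=P/(f_1,\dots,f_r)$ are even algebras and that the $f_j$ form a homogeneous regular sequence. Let $z_j$ be a variable of degree $2-|f_j|$. A \emph{potential} is a series $W\in P[[z_1,\dots,z_r]]$ of degree $2$ with
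\[W\equiv\sum_j f_jz_j \pmod{(z)^2}.\]
Let $K_W$ be the free associative $P$-algebra on the coefficients of a series $\omega=\sum_{\beta\ne0}\omega_\beta z^\beta$ of degree $1$, with $P$-linear differential
\[d\omega=W-\omega^2.\]
We will see that the coefficients of
\[\gamma=\sum_\beta\gamma_\beta z^\beta=1+1[\omega]+1[\omega|\omega]+\cdots\]
generate the Hochschild homology of $K_W$ relative to $P$, as a $P$-module. A linear functional $\tau$ on that homology is thus specified by the series $\tau(a\gamma)\in k[[z]]$ for $a\in P$. For a commutative $k$-algebra $R$, we write $\BV(K_W\otimes R,\tau)$ for the Hochschild cohomology of $K_W\otimes R$ over $R$, with the operator that $\tau$ makes dual to $B$ (Definition~\ref{TraceDef}).

Toric manifolds form a second family containing $\CP^n$, and for them $W$ and $\tau$ have closed forms. Let $M$ be a smooth compact toric variety or a quasitoric manifold, of real dimension $2r$, with ray or facet vectors $v_1,\dots,v_N\in\Z^r$. Its cohomology is the quotient of the Stanley--Reisner ring $P$, with generators $x_1,\dots,x_N$, by the regular sequence $f_j=\sum_iv_{ij}x_i$ \cite{BP}. For $v\in\Z^r$ we use the multi-index notation $(1+z)^v$.

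\begin{TheoremC}
For such $M$ and any commutative ring $R$, the BV algebra $\LH_*(LM;R)$ is isomorphic to $\BV(K_W\otimes R,\tau)$, where
\[W=\sum_ix_i\big((1+z)^{v_i}-1\big),\qquad \tau(x^\alpha\gamma)=(1+z)^{-\sum_i\alpha_iv_i}\int_Mx^\alpha .\]
\end{TheoremC}

Behind all three theorems is the substitution of falling factorials
\[x^{\underline j}=x(x-\hbar)\cdots(x-(j-1)\hbar),\qquad|\hbar|=2,\]
for powers of Chern roots. For a bundle $V$ with Chern roots $x_1,\dots,x_l$ and a partition $\mu$ with at most $l$ parts, let $s_\mu(V)$ be the Schur polynomial and put
\[s^*_\mu(V)=\det\big(x_i^{\underline{\mu_j+l-j}}\big)\big/\det\big(x_i^{l-j}\big).\]
Up to a translation of the variables, these are the shifted Schur polynomials of \cite{OO}.

\begin{TheoremD}
Let $M$ be a simply connected closed oriented manifold. Suppose that $H^*(M;k)=P/(f_1,\dots,f_r)$ as above, with $P$ polynomial. There is a $k[\hbar]$-linear map $\Psi\colon P[\hbar]\to H^*(M;k)[\hbar]$, equal to the quotient map modulo $\hbar$, with the following properties.
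\begin{enumerate}
\item There is a potential $W$ such that $\int_M\Psi(ae^{W/\hbar})$ contains no negative power of $\hbar$, for all $a\in P$.
\item For every such $W$ and every commutative $k$-algebra $R$, the BV algebra $\LH_*(LM;R)$ is isomorphic to $\BV(K_W\otimes R,\tau)$, where
\[\tau(a\gamma)=\Big(\int_M\Psi(ae^{W/\hbar})\Big)\Big|_{\hbar=0}.\]
\end{enumerate}
If $P$ is the polynomial ring on the Chern classes of bundles $V_1,\dots,V_t$ over $M$, then one may take
\[\Psi\big(s_{\mu^1}(V_1)\cdots s_{\mu^t}(V_t)\big)=s^*_{\mu^1}(V_1)\cdots s^*_{\mu^t}(V_t).\]
\end{TheoremD}

The condition in part 1 can be solved order by order in $z$. In particular, if $H^*(M;\Z)$ is a torsion-free complete intersection generated in degree two, then this ring determines the BV algebra.

Two things are left open. First, Theorem D applies over $\Z$ to every generalised flag manifold (Note~\ref{AllFlags}), but when Chern classes do not generate we obtain $\Psi$ from obstruction theory and have no general formula for it. Second, Theorems A and B say nothing about $Sp(n)/T$ at the prime $2$ for $n\ge2$, or about $G_2/T$ at the prime $3$. Theorem D is explicit in these cases, but we do not reduce it to a statement about $\Delta_0$.

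\subsection{Relationship with previous computations}

The integral BV algebra is known for spheres \cite{Men1}, for complex projective spaces \cite{Hep,CL}, and for quaternionic projective spaces and the Cayley plane \cite{CM}. See \cite{COS} for these projective spaces over arbitrary fields. For complete flag manifolds, Burfitt and Grbi\'c \cite{BuG} have studied the integral cohomology of the free loop space. In characteristic zero, Theorems A and B follow from the work of F\'elix and Thomas \cite{FT}.

Let us recover \eqref{HepFormula}. Yang \cite{Yang} showed that $HH^*(\Z[x]/x^{n+1})$ has the same ring presentation as $\LH_*(L\CP^n;\Z)$, with $\Delta_0(c^pv^q)=0$ and with $\Delta_0(c^pwv^q)$ given by the first term of \eqref{HepFormula}. Here $v$ is the class of the extension $\Z[x]/x^{2n+2}$. Write $\CP^n=U(n+1)/(U(1)\times U(n))$. Modulo $f_2,\dots,f_{n+1}$ we have $x^{n+1}=f_1x^n$, so $\zeta=\pm c^nv$ and $u=1+\binom{n+1}2c^nv$. Since $uw=w$, the new generator $\bar v=uv$ satisfies
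\[\Delta(c^pw\bar v^q)=u\,\Delta_0(c^pwv^q)=[(n-p)+q(n+1)]\,u^{q+1}c^p\bar v^q.\]
Expanding $u^{q+1}$ and using $(n+1)c^nv=0$ gives \eqref{HepFormula}.

Hepworth obtained $\binom{n+1}2$ from a Chern class of the tangent bundle, and asked for a general relationship between Chern classes and the BV algebra. Theorem D gives such a relationship, using any bundles whose Chern classes generate the cohomology. For $\mathcal O(1)$ on $\CP^n$ one may take $W=x^{n+1}z$, and the constant appears, up to sign, as the coefficient of $x^n$ in $x(x-1)\cdots(x-n)$.

\subsection{Relationship with Hochschild cohomology}

Menichi \cite{Men1} found that the string topology of $S^2$ differs from $(HH^*,\Delta_0)$ modulo $2$, and Hepworth found an integral discrepancy for all $\CP^n$ with $n$ odd. Poirier and Tradler \cite{PT} explained Menichi's example by higher homotopies in Poincar\'e duality. Our functional $\tau$ records homotopies of this kind. A general model based on chains on $\Omega M$ is due to Malm \cite{Malm}.

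Theorem A gives new examples on both sides.

\begin{corollary*}
Take coefficients in $\Z$ or $\F_2$. If $n$ is odd, then $\LH_*(LM)\cong(HH^{-*}(A),\Delta_0)$ for every manifold $M$ of partial flags in $\mathbb C^n$. If $n\equiv2\pmod4$ and $l$ is odd, there is no such isomorphism for the Grassmannian of $l$-planes.
\end{corollary*}

\begin{proof}
Only the second claim needs proof. The complex dimension $d=l(n-l)$ is odd, and $\Delta_0$ sends the derivation that multiplies $A^{2i}$ by $i$ to $\pm d$. So it suffices to show that, modulo $2$, the class $1$ is not in the image of $\Delta$, or equivalently that $u$ is not in the image of $\Delta_0$.

For $a\in A^{d+1}$ the chain $1[a|a]$ is a cycle modulo $2$ and is killed by $B$. It therefore pairs trivially with the image of $\Delta_0$. As $\binom n2$ is odd, its pairing with $u$ is $\int g_1(a,a)$. Let $\partial=\sum\partial/\partial x_i$, summed over all $n$ Chern roots. Applying $\partial$ to $\tilde a^2=\sum g_jf_j$ gives $ng_1(a,a)=2a\,\partial\tilde a$ in $A$.

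Use the Schur polynomials of $V_1$ as lifts, and take $\tilde a=s_\mu(V_1)$, where $\mu$ has $(l-1)/2$ rows of length $n-l$ and one of length $(n-l+1)/2$. The determinantal formula gives $\partial s_\mu=\sum_i(\mu_i+l-i)s_{\mu-e_i}$, summed over the removable boxes. The partition complementary to $\mu$ occurs for $i=(l+1)/2$, with coefficient $n/2$. Hence $\int g_1(a,a)=\pm1$.
\end{proof}

\subsection{Outline of the paper}

We begin with three general steps.
\begin{enumerate}
\item \emph{Traces.} In \S\ref{Traces} we recall why the BV algebra is determined by the cochain algebra and one functional on its Hochschild complex.
\item \emph{Regular quotients.} In \S\ref{Quotients} we show that the cochain algebra and the functional can both be read off from a single map $P[\hbar]\to k[\hbar]$. The equation $d\omega+\omega^2=W$ is a form of the systems of higher homotopies of Shamash and Eisenbud \cite{Eis}. See \cite{Ang} for related descriptions of $A_\infty$ structures on regular quotients.
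\item \emph{Framed maps.} In \S\ref{Framed} we construct that map from $E_2$ maps into cochains. The $E_2$ formality of classifying spaces has been studied in \cite{Fra,BeG,Hor,Dev}, and the use of Koszul duality and evenness for this purpose follows \cite{Rot,Hor}. What we add is the computation of its effect on the constant loops, which is where the falling factorials arise.
\end{enumerate}
Theorem D is then proved in \S\ref{ProofD}, Theorems A and B in \S\ref{ProofAB}, and Theorem C in \S\ref{ProofC}.

\section{String topology and traces}\label{Traces}

Complexes are graded cohomologically, and tensor products and mapping complexes are derived. We write $\cH(C)$ for the Hochschild chain complex of an algebra $C$, with its circle action, and $\cH(C/P)$ for the version relative to a commutative ring $P$. ``Equivariant'' refers to the circle action unless another group is named.

If $C$ is an $E_\infty$ algebra, then $\cH(C)=S^1\otimes C$. Collapsing $S^1$ gives a natural equivariant $E_\infty$ map
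\[\rho\colon\cH(C)\to C,\]
where $C$ has the trivial action. For a simply connected space $X$ of finite type, Jones' theorem \cite{Jon,Ung} gives an equivariant equivalence $\cH(C^*(X))\simeq C^*(LX)$. Under it, $\rho$ is restriction to the constant loops.

\begin{definition}\label{TraceDef}
Let $C$ be a dg $R$-algebra. A \emph{trace} on $C$ is a homotopy class of maps $\tau\colon\cH(C)\to R[-m]$ such that $\tau\circ B\simeq0$ and such that
\[HH^*(C)\to H^{*-m}(\cH(C)^\vee),\qquad\alpha\mapsto\alpha\tau:=\tau(\alpha\cap-),\]
is an isomorphism. We write $\BV(C,\tau)$ for the ring $HH^{-*}(C)$ with the operator $\Delta$ defined by $\Delta(\alpha)\tau=B^\vee(\alpha\tau)$; compare \cite{Men2}.
\end{definition}

For a Poincar\'e duality algebra $A$, the trace $\tau_0=\int\circ\rho$ gives $\Delta_0$. A trace of the form $u\tau_0$, with $u$ a unit, gives $u^{-1}\Delta_0(u\,\cdot)$. The overall sign of $\Delta$ is immaterial, since reversal of loops changes it and preserves the loop product.

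The following is a form of the Cohen--Jones isomorphism \cite{CJ}. We need the particular map, so we include a proof, in the spirit of \cite{FT,KMN}.

\begin{proposition}\label{CJProp}
Let $M$ be a simply connected closed oriented manifold of even dimension $m$. Then $\tau_M=\int_M\circ\rho$ is a trace on $C=C^*(M;R)$, and $\LH_*(LM;R)\cong\BV(C,\tau_M)$.
\end{proposition}

\begin{proof}
Since $LM$ has finite type, Jones' theorem identifies the cohomology of $\cH(C)^\vee$ with $H_*(LM;R)$. It takes $B^\vee$ to $\Delta$ and $\tau_M$ to the unit $[M]$. The bimodule map $C\to C^\vee[-m]$ adjoint to $\tau_M$ induces Poincar\'e duality, so $\alpha\mapsto\alpha\tau_M$ is an isomorphism. It remains to see that it is multiplicative.

Put $C^e=C\otimes C$. For a $C^e$-module $Y$ put $\cH(C;Y)=Y\otimes_{C^e}C$. There are maps, natural in $Y$,
\begin{align*}
\cH(C;Y)&\simeq(Y\otimes C)\otimes_{C^{\otimes4}}C^{\otimes2}\longrightarrow(Y\otimes C)\otimes_{C^{\otimes4}}C\\
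&\simeq\big(\cH(C;Y)\otimes\cH(C)\big)\otimes_{C^e}C\longrightarrow\cH(C;Y)\otimes\cH(C)[m].
\end{align*}
Here $C^{\otimes4}\to C^{\otimes2}$ is induced by $(p,q)\mapsto(p,q,q,p)$. The first arrow is induced by the diagonal of $M$, and the second by its $C^e$-linear Gysin map $C\to C^e[m]$.

Take $Y=C$, regarded as cochains on the path space of $M$. The Eilenberg--Moore theorem identifies the first arrow with pullback along concatenation $LM\times_MLM\to LM$. It identifies the second with the Gysin map of $LM\times_MLM\subset LM\times LM$, because that map is defined by pulling back a tubular neighbourhood of the diagonal and its Thom class. The composite is therefore dual to the loop product $\bullet$.

Naturality with respect to $\alpha\in\Ext_{C^e}(C,C)$ gives $(\alpha x)\bullet y=\alpha(x\bullet y)$. Taking $x=\tau_M$ and $y=\alpha'\tau_M$ proves the claim.
\end{proof}

\section{Regular quotients}\label{Quotients}

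Throughout this section $P$, $A=P/(f_1,\dots,f_r)$, $K_W$ and $\gamma$ are as in \S\ref{Results}.

\subsection{The Hochschild homology of $K_W$}

We compute $\cH(K_W/P)$ by the normalised Hochschild complex. Signs are chosen so that a solution of $d\omega+\omega^2=0$ gives a cycle $[\omega]^\bullet=\sum_{l\geq0}[\omega|\cdots|\omega]$ in the bar construction. The generator $\hbar\in H^2(BS^1)$ is chosen so that homotopy fixed points are computed by the differential $b-\hbar B$.

\begin{lemma}\label{KLemma}
Let $W$ be a potential.
\begin{enumerate}
\item The unit $P\to K_W$ induces an isomorphism $A\cong H^*(K_W)$.
\item Each $\gamma_\beta$ is killed by $b$ and $B$. The classes $a\gamma_\beta$, with $a$ running through lifts of a homogeneous basis of $A$, form a $k$-basis of $H^*\cH(K_W/P)$.
\item Let $\lambda\colon\cH(K_W/P)\to Y$ be an equivariant map, where $Y$ has trivial action and torsion-free cohomology. On homotopy fixed points,
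\[\lambda(a\gamma)=\lambda(ae^{W/\hbar})\qquad(a\in P).\]
The right side is computed coefficientwise in $z$, from the restriction of $\lambda$ to $P[\hbar]$, extended $\Q[\hbar^{\pm1}]$-linearly.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $P$ vanish in the bar entries of the normalised complex. Since $d\omega+\omega^2=W$, it follows that
\[b(y[\omega]^\bullet)=(dy+[\omega,y])[\omega]^\bullet\qquad(y\in K_W[[z]]).\]
Taking $y=1$ gives $b\gamma=0$, and $B\gamma=0$ by normalisation.

Give $\omega_\beta$ weight $|\beta|$, and filter $K_W$ and $\cH(K_W/P)$ by weight. These filtrations are increasing, exhaustive and bounded below. The $E_2$ pages depend only on the linear part of $W$, so we may compute them with $W=\sum f_jz_j$. In that case, killing the $\omega_\beta$ with $|\beta|>1$ maps $K_W$ to the Koszul complex $\mathrm{Kos}=P\otimes\Lambda[\omega_1,\dots,\omega_r]$ of $f$. On associated graded algebras this is the cobar resolution of an exterior algebra, so it induces isomorphisms of $E_1$ pages.

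The Hochschild homology of an exterior algebra is free over it on the divided powers $\gamma_\beta$. The two $E_1$ pages are therefore $\mathrm{Kos}$ and $\bigoplus_\beta\mathrm{Kos}\cdot\gamma_\beta$, with the Koszul differential. As $f$ is regular, the $E_2$ pages are $A$ and $\bigoplus_\beta A\gamma_\beta$. They lie in even degrees, so the spectral sequences collapse. This proves parts 1 and 2.

Write $\partial_j=\partial/\partial z_j$. Differentiating $d\omega+\omega^2=W$ gives $d(\partial_j\omega)+[\omega,\partial_j\omega]=\partial_jW$. Also $B(\partial_j\omega\,[\omega]^\bullet)=\partial_j\gamma$. Hence
\[(b-\hbar B)\big(a\,\partial_j\omega\,[\omega]^\bullet\big)=a\,(\partial_jW)\gamma-\hbar\,a\,\partial_j\gamma.\]
So in the cohomology of the homotopy fixed points, tensored with $\Q[\hbar^{\pm1}]$, the series $e^{-W/\hbar}\gamma$ is independent of $z$. Its constant term is $1$. This proves part 3.
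\end{proof}

\subsection{Recognising the potential}

\begin{proposition}\label{Recognition}
Let $C$ be a dg $P$-algebra whose unit induces $A\cong H^*(C)$. Let $\lambda\colon\cH(C/P)\to k[-m]$ be equivariant, and let $\ell\colon P[\hbar]\to k[\hbar]$ be its restriction. Assume that $\ell|_{\hbar=0}$ induces a perfect pairing on $A$. Call a potential $W$ \emph{admissible} if $\ell(ae^{W/\hbar})$ contains no negative power of $\hbar$, for all $a\in P$.

Then admissible potentials exist. For each of them there is a quasi-isomorphism of dg $P$-algebras $K_W\to C$, and $\lambda(a\gamma)=\ell(ae^{W/\hbar})$.
\end{proposition}

\begin{proof}
A map $K_W\to C$ is a solution $\omega\in(z)C[[z]]$ of $d\omega+\omega^2=W$. By Lemma~\ref{KLemma}, such a map is a quasi-isomorphism and satisfies the stated formula. In particular its existence forces $W$ to be admissible.

Suppose that $(\omega,W)$ is a solution modulo $(z)^l$, with $l\ge2$. The error $e=d\omega+\omega^2-W$ satisfies $de=[e,\omega]$, so its coefficients of order $l$ are cocycles. Since $P\to H^*(C)$ is onto, we can remove them by changing the terms of order $l$ in $\omega$ and $W$. Continuing, we obtain an exact solution $(\omega',W')$ congruent to $(\omega,W)$ modulo $(z)^l$. Solutions modulo $(z)^2$ exist, because the $f_j$ are boundaries in $C$. Hence admissible potentials exist.

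Now fix an admissible $W$ and a solution for it modulo $(z)^l$, and form $(\omega',W')$. Both $W$ and $W'$ are admissible. For $|\beta|=l$, the coefficient of $z^\beta$ in $\ell(ae^{W/\hbar})-\ell(ae^{W'/\hbar})$ is
\[\hbar^{-1}\ell\big(a(W_\beta-W'_\beta)\big).\]
It has no pole for any $a$, so $W_\beta-W'_\beta$ vanishes in $A$ and is a boundary in $C$. Adding a primitive to $\omega'_\beta$ gives a solution for $W$ modulo $(z)^{l+1}$. Induction on $l$ completes the proof.
\end{proof}

\subsection{The linear potential}

Let $W_0=\sum f_jz_j$ and $K=K_{W_0}$. Sending $\omega$ to zero defines a quasi-isomorphism $K\to A$, which we use to identify Hochschild complexes.

\begin{lemma}\label{Linear}
There is a homomorphism of $A$-algebras $A[[z]]\to HH^*(A)$ with the following properties.
\begin{enumerate}
\item It kills $\theta(W_0)=\sum\theta(f_j)z_j$ for every derivation $\theta\colon P\to A$.
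\item It sends $z_j$ to $\pm[g_j]$, with $g_j$ as in \eqref{Cocycles}.
\item Suppose that $A$ has Poincar\'e duality and that $u\in A[[z]]$ has degree zero. The functional on $\cH(K/P)$ with $\tau(a\gamma)=\int au$ restricts to $u\tau_0$ on $\cH(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $P$-linear Hochschild cochains $\phi$ of $K$ with values in $A$. Their complex is the $A$-linear dual of the relative Hochschild chain complex with coefficients in $A$. By Lemma~\ref{KLemma}, the cohomology of the latter is $A$-free on the $\gamma_\beta$. So $\phi\mapsto\phi([\omega]^\bullet)$ identifies the relative Hochschild cohomology with $A[[z]]$.

Since $[\omega]^\bullet$ is group-like for deconcatenation, this identification is multiplicative, and $\phi\cap\gamma=\phi([\omega]^\bullet)\gamma$. Forgetting $P$-linearity gives the homomorphism. Part 3 follows, because $\tau_0$ factors through $\cH(K/P)$ with $\tau_0(a\gamma)=\int a$.

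For part 1, extend $\theta$ to a derivation $K\to A$ that kills $\omega$. Up to sign, its Hochschild coboundary is the $P$-linear derivation with $\omega\mapsto\theta(W_0)$.

For part 2, note that $z_j$ is represented by the $P$-linear derivation with $\omega\mapsto z_j$. An $A_\infty$ inverse to $K\to A$ can be chosen with first components $a\mapsto\tilde a$ and $(a,b)\mapsto\pm\sum_ig_i(a,b)\omega_i$. For degree reasons, the pullback of the derivation along it has $\pm g_j$ as its component of Hochschild degree two. There are no other components if the inverse is chosen homogeneous for the additional grading of $K$ that puts $P$ in degree $0$ and $\omega_\beta$ in degree $2|\beta|-1$.
\end{proof}

\section{Framed maps}\label{Framed}

We work in the derived $\infty$-category of $k$, and regard even algebras as $E_\infty$ algebras. We use the following standard facts; see \cite{HA}, in particular \S5.2.5, \S5.3.1--5.3.2 and \S5.5.3.
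\begin{enumerate}
\item[(a)] The functor $\cH$, from $E_1$ algebras to complexes with circle action, is symmetric monoidal. It therefore takes $E_2$ maps to equivariant $E_1$ maps.
\item[(b)] For an even algebra $P$, a $P$-module in $E_1$ algebras is the same as an $E_1$ algebra $C$ in $P$-modules. It can be represented by a dg $P$-algebra, and $\cH(C/P)\simeq\cH(C)\otimes_{\cH(P)}P$ equivariantly.
\item[(c)] Koszul duality is a contravariant functor $\D$ on augmented $E_2$ algebras, with $\Map(Q',\D Q)\simeq\Map(Q,\D Q')$. As an $E_1$ algebra, $\D Q$ is $\End_{k\otimes_Qk}(k)$. There is a natural fibre sequence
\[\Omega^2\Map_{E_2}(Q,k)\to(\D Q)^\times\to k^\times,\]
where the mapping space is based at the augmentation.
\end{enumerate}
All augmentations are denoted by $\epsilon$.

\subsection{Framings and their symbols}

\begin{definition}
Let $P$ be an even algebra and $C$ an $E_\infty$ algebra. An $E_2$ map $\Phi\colon P\to C$ makes $C$ an equivariant left $\cH(P)$-module through $\rho\circ\cH(\Phi)$. A \emph{framing} of $\Phi$ is an equivariant $\cH(P)$-linear map $\psi\colon P\to C$, together with a homotopy $\psi\circ\rho\simeq\rho\circ\cH(\Phi)$ of such maps. When $C=C^*(X)$, the \emph{symbol} of the framed map $(\Phi,\psi)$ is the map
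\[\Psi\colon P[\hbar]\to H^*(X)[\hbar]\]
induced by $\psi$ on homotopy fixed points.
\end{definition}

The homotopy in the definition exists exactly when $\Psi(1)=1$. Modulo $\hbar$, the symbol is the map induced by $\Phi$. Framed maps can be precomposed with homomorphisms of even algebras, postcomposed with $E_\infty$ maps, and tensored together, and symbols respect these operations. A framed map into a limit of $E_\infty$ algebras is a compatible family of framed maps.

\begin{proposition}\label{MainProp}
Let $M$ be a simply connected closed oriented manifold with $H^*(M;k)=P/(f_1,\dots,f_r)$ as in \S\ref{Results}, where $P$ need not be polynomial. Suppose that the quotient map is induced by a framed map $P\to C^*(M;k)$. Then its symbol has properties 1 and 2 of Theorem~D.
\end{proposition}

\begin{proof}
The $E_2$ map makes $C=C^*(M;k)$ a right $P$-module in $E_1$ algebras. By (b), we may regard $C$ as a dg $P$-algebra. Define
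\[\lambda\colon\cH(C/P)\simeq\cH(C)\otimes_{\cH(P)}P\xrightarrow{\ \rho\otimes\psi\ }C\otimes_CC=C\xrightarrow{\ \int_M\ }k[-m].\]
This map is equivariant. Its restriction to $\cH(C)$ is $\tau_M$, and its restriction to $P[\hbar]$ is $\int_M\circ\Psi$. Proposition~\ref{Recognition} gives property 1, together with an equivalence $K_W\simeq C$ that carries $\tau_M$ to $\tau$. Tensor with $R$ and apply Proposition~\ref{CJProp}.
\end{proof}

\begin{lemma}\label{FramingsExist}
If $P$ is polynomial and $H^*(X;k)$ lies in even degrees, then every $E_2$ map $P\to C=C^*(X;k)$ has a framing.
\end{lemma}

\begin{proof}
Write $P=k[y_1,\dots,y_n]$, so that $H^*\cH(P)=P\otimes\Lambda[dy_1,\dots,dy_n]$. There is a spectral sequence
\begin{equation}\label{ExtSS}
\Ext_{P\otimes\Lambda}(P,H^*C)=H^*(C)[\xi_1,\dots,\xi_n]\ \Longrightarrow\ H^*\Hom_{\cH(P)}(P,C),
\end{equation}
in which $\xi_i$ has total degree $2-|y_i|$. It collapses by parity. So evaluation at $1$, as a map $\Hom_{\cH(P)}(P,C)\to C$, is onto in cohomology, and its fibre has even cohomology. It is then also onto in the cohomology of the homotopy fixed points. A preimage of $1$ gives a framing.
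\end{proof}

\subsection{The classifying space of the circle}

\begin{proposition}\label{Circle}
There is a framed map $k[x]\to C^*(BS^1;k)$, compatible with the augmentations, whose symbol is $\Psi(x^j)=x^{\underline j}$.
\end{proposition}

\begin{proof}
Put $P=k[x]$ and $C=C^*(BS^1;k)$.

\emph{Step 1: $E_2$ equivalences.} Let $Q$ be $P$ or $C$. The cohomology of $k\otimes_Qk$ is exterior on a class of degree $1$. Hence $\D Q$ lies in degree zero and is a power series ring in one variable, with indecomposables dual to $H^2(Q)$. In the same way, the cohomology of $\D\D Q$ is polynomial on a class of degree $2$.

By the triangle identity, applying $\D$ to the unit $Q\to\D\D Q$ gives a surjection. The unit is therefore an isomorphism on $H^2$, and so an equivalence. It now follows from (c) that every isomorphism of augmented $k$-algebras $\D C\to\D P$ is $\D\Phi$ for some augmented $E_2$ equivalence $\Phi\colon P\to C$.

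\emph{Step 2: endomorphisms.} Let $\cE(Q)$ and $\cE'(Q)$ be the groups of homotopy classes of equivariant $\cH(Q)$-linear maps $Q\to Q$ and $Q\to k$. As in \eqref{ExtSS}, the two nonequivariant mapping complexes have cohomology $k[x][[\xi]]$ and $k[[\xi]]$, with $|\xi|=0$. There is nothing in negative degrees, so each homotopy class of degree zero is equivariant in a unique way.

The natural algebra map $\cH(Q)\to k\otimes_Qk$ lets $\D Q$ act on the $\cH(Q)$-module $k$. It sends $dx$ to the exterior generator. Comparing Ext spectral sequences shows that
\[\cE(Q)\to\cE'(Q),\ e\mapsto\epsilon\circ e,\qquad\text{and}\qquad\D Q\to\cE'(Q),\ t\mapsto t\circ\epsilon,\]
are bijections. Together they give a ring isomorphism $\cE(Q)\cong\D Q$.

Let $\Phi\colon P\to C$ be an augmented $E_2$ equivalence. It has a framing $\psi$ by Lemma~\ref{FramingsExist}, and $\psi$ is an equivalence. After precomposing $\psi$ with a unit of $\cE(P)$ of constant term $1$, we may assume that $\epsilon\circ\psi\simeq\epsilon$. With this normalisation, the map $\cE(C)\to\cE(P)$ given by $e\mapsto\psi^{-1}e\psi$ corresponds to $\D\Phi$.

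\emph{Step 3: the action of $\cE(P)$.} An element of $\cE(P)$ is an equivariant $k[x]$-linear map
\[\lambda\colon P\otimes_{\cH(P)}P\simeq\cH(P/k[x,x'])\to k[x].\]
Apply Lemma~\ref{KLemma} to $k[x,x']$ and the potential $(x'-x)z$. The source is free over $k[x]$ on the equivariant cycles $\gamma_j$, which have degree zero. So $\lambda$ is given by an arbitrary sequence $\lambda_j=\lambda(\gamma_j)\in k$, and
\[\lambda\big((x'-x)^j\big)=j!\,\hbar^j\lambda_j.\]
By Taylor's formula, the corresponding endomorphism acts on $P[\hbar]$ as $\sum\lambda_jZ^j$, where $Z=\hbar\,\partial/\partial x$. Thus $\cE(P)=k[[Z]]$.

\emph{Step 4: the deck transformation.} The inclusion of the constant loops $BS^1\to LBS^1$ is equivariantly equivalent to the universal cover. A generating deck transformation therefore defines an element $E\in\cE(C)$. The homotopy orbit space of $LBS^1$ is $B(S^1\ltimes LS^1)$, and the deck transformation is induced by conjugation with a loop of degree $\pm1$. On the torus generated by rotations and constant loops, this conjugation is $(s,t)\mapsto(s,s^{\pm1}t)$. We choose the generator so that $E$ acts on $H^*(BS^1)[\hbar]$ by $g(x)\mapsto g(x+\hbar)$.

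For any $\Phi$ with a normalised framing, $\Psi(1)=1$ and $\Psi(x)=cx$ with $c\in k^\times$. Evaluating on $1$ and $x$ shows that $\psi^{-1}E\psi=1+cZ+\cdots$. Hence $\D C=k[[E-1]]$. By Step 1 we can choose $\Phi$ so that $\D\Phi(E)=1+Z$. Then $(E-1)\Psi=\Psi Z$. The polynomials $p_j=\Psi(x^j)$ thus satisfy $p_0=1$ and
\[p_j(x+\hbar)-p_j(x)=j\hbar\,p_{j-1}(x),\qquad p_j(0)=0\qquad(j>0).\]
The only solution is $p_j=x^{\underline j}$.
\end{proof}

By the binomial theorem, this symbol satisfies
\begin{equation}\label{Binomial}
\Psi\big(x^je^{tx/\hbar}\big)=x^{\underline j}\,(1+t)^{x/\hbar-j}
\end{equation}
for a formal variable $t$.

\subsection{Other classifying spaces}

\begin{lemma}\label{Obstruction}
Let $X$ and $X'$ be simply connected pointed spaces of finite type whose cohomology rings over $k$ are even algebras.
\begin{enumerate}
\item Every homogeneous class of positive degree in $H^*(X)$ is the image of $y$ under an augmented $E_2$ map $k[y]\to C^*(X)$.
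\item Let a finite group $\Gamma$ act on $X'$. Let $X'\to X$ be $\Gamma$-invariant up to pointed homotopy and induce $H^*(X)\cong H^*(X')^\Gamma$. If $P$ is polynomial, then every augmented $E_2$ map $P\to C^*(X')$ with $\Gamma$-invariant homotopy class factors through $C^*(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For polynomial $P$, let $F$ be the universal cover of the component of $\epsilon$ in $\Map_{E_2}(P,k)$. Since $C^*(X)$ is the cotensor $k^X$, augmented $E_2$ maps $P\to C^*(X)$ are pointed maps $X\to F$. The cohomology of $\D P$ is complete for a filtration with associated graded ring $k[\xi_1,\dots,\xi_n]$, with degrees as in \eqref{ExtSS}. By (c), the odd homotopy groups of $F$ vanish and the even ones are torsion-free $k$-modules. This includes $\pi_2F$, the group of units of augmentation $1$ in $H^0\D P$.

Let $F_{2j}$ be the Postnikov stages of $F$. As $X$ has no odd cohomology, $[X,F_{2j}]\to[X,F_{2j-2}]$ is onto and its fibres are torsors for $H^{2j}(X;\pi_{2j}F)$. For the same reason, $[X,F]=\lim_j[X,F_{2j}]$. The same statements hold for $X'$.

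For part 1, let $|y|=2j$. Then $F$ is $(2j-1)$-connected. Evaluation at $y$ is a map $F\to K(k,2j)$. Naturality of (c), for the map to $k[y]$ from the free $E_2$ algebra on $y$, shows that on $\pi_{2j}$ it takes the coefficient of $\xi$. It is thus onto on $\pi_{2j}$. So any class lifts to $F_{2j}$, and then to $F$.

For part 2, suppose that the invariant map has been factored through $X$ at the stage $F_{2j-2}$. Choose any lift $X\to F_{2j}$. Its restriction to $X'$ is invariant, and so differs from the given map by an element of $H^{2j}(X';\pi_{2j}F)^\Gamma$. This group is $H^{2j}(X;\pi_{2j}F)$, because $\pi_{2j}F$ is flat over $k$. We correct the lift by this element and continue.
\end{proof}

We apply this in two situations. In the first, $H$ is a compact connected Lie group such that $H^*(BH;k)$ is polynomial on even generators. Here $T$ is a maximal torus, $\Gamma_H$ is the Weyl group, and $\delta_H$ is the product of the positive roots. In the second, $H=\prod Sp(n_i)$ and $T=Sp(1)^n$, with $H^*(BT)=k[p_1,\dots,p_n]$. Here $\Gamma_H=\prod S_{n_i}$, and $\delta_H$ is the product of the $p_i-p_j$ with $i<j$ in the same block.

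Put $P_H=H^*(BH;k)$ and $P_T=H^*(BT;k)$. In both situations the Serre spectral sequence of $H/T\to BT\to BH$ collapses. So $P_T$ is free over $P_H=P_T^{\Gamma_H}$, and integration along the fibre,
\[\pi(a)=\delta_H^{-1}\sum_{w\in\Gamma_H}\operatorname{sgn}(w)\,w(a),\]
maps $P_T$ onto $P_H$.

Call a framed map $(\Phi_T,\psi_T)\colon P_T\to C^*(BT)$ \emph{symmetric} for $H$ if it induces the identity in cohomology, $\Phi_T$ is augmented and commutes with $\Gamma_H$ up to augmented homotopy, and the symbol $\Psi_T$ commutes with $\Gamma_H$.

\begin{proposition}\label{Descent}
Given a symmetric framed map, there is a framed map $P_H\to C^*(BH)$ with symbol
\[\Psi_H(a)=\delta_H^{-1}\,\Psi_T(\delta_Ha).\]
\end{proposition}

\begin{proof}
The restriction of $\Phi_T$ to $P_H$ has invariant homotopy class. By Lemma~\ref{Obstruction} it factors through an $E_2$ map $\Phi_H\colon P_H\to C^*(BH)$. Choose a homogeneous $e\in P_T$ with $\pi(e)=1$, and let $\psi_H$ be the composite
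\[P_H\xrightarrow{\ e\ }P_T\xrightarrow{\ \psi_T\ }C^*(BT)\xrightarrow{\ \pi\ }C^*(BH),\]
in which the two degree shifts cancel. The first map is $P_H$-linear, the second is $\cH(P_T)$-linear, and the third is $C^*(BH)$-linear. So all three are equivariant maps of $\cH(P_H)$-modules.

On homotopy fixed points $\psi_H$ induces
\[a\mapsto\pi\Psi_T(ea)=\delta_H^{-1}\Psi_T\Big(\sum_w\operatorname{sgn}(w)w(e)\,a\Big)=\delta_H^{-1}\Psi_T(\delta_Ha).\]
The value at $a=1$ has degree zero and is $1$ modulo $\hbar$, so it is $1$. Hence $\psi_H$ is a framing.
\end{proof}

\section{Proof of Theorem D}\label{ProofD}

\begin{proof}[Proof of Theorem D]
Realise each generator of $P$ by an $E_2$ map into $C^*(M;k)$, using Lemma~\ref{Obstruction}. Tensor these maps together and compose with the multiplication of $C^*(M;k)$. The result has a framing by Lemma~\ref{FramingsExist}, and Proposition~\ref{MainProp} applies.

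Now let the generators be the Chern classes of $V_1,\dots,V_t$. These bundles are classified by a map $M\to BH$, where $H$ is a product of unitary groups. The tensor power of the map in Proposition~\ref{Circle} is symmetric for $H$, because $\Gamma_H$ permutes the factors. Its symbol is $x^\alpha\mapsto x^{\underline\alpha}=\prod_ix_i^{\underline{\alpha_i}}$. By the determinantal formula for Schur polynomials, the symbol $\Psi_H$ of Proposition~\ref{Descent} takes products of the $s_\mu$ to products of the $s^*_\mu$. Pull this framed map back to $M$ and apply Proposition~\ref{MainProp}.
\end{proof}

\begin{note}\label{AllFlags}
Let $M=G/H$, where $H$ is the centraliser of a torus, so that $A=H^*(M;\Z)$ is an even algebra. By Kac \cite{Kac}, $H^*(G/T;\F_p)$ is free over a complete intersection, with a truncated polynomial algebra as fibre. Avramov's theorem \cite{Avr1} says that the target of a flat local homomorphism is a complete intersection exactly when its source and its fibre are. It follows that $H^*(G/T;\F_p)$ is a complete intersection, and then that $A\otimes\F_p$, over which it is free, is one too.

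This holds for all $p$. So if $I$ is the kernel of a graded surjection from a polynomial ring to $A$, then $I$ is locally generated by a regular sequence. The $A$-module $I/I^2$ is graded projective, hence free, and a homogeneous basis lifts to a regular sequence generating $I$. Thus Theorem D applies with $k=\Z$.
\end{note}

\section{Proof of Theorems A and B}\label{ProofAB}

\subsection{The trace of a homogeneous space}

Let $T\subset H\subset G$, where $T\subset G$ and $T\subset H$ are both in the same one of the two situations of \S\ref{Framed}. Put $M=G/H$ and $P_G=k[f_1,\dots,f_r]$. Then $P_H$ is free over $P_G$, and $A=H^*(M;k)=P_H/(f_1,\dots,f_r)$.

\begin{proposition}\label{Homogeneous}
Suppose that there is a framed map $P_T\to C^*(BT)$ which is symmetric for $G$. Put $\Psi_G=\delta_G^{-1}\Psi_T\delta_G$ and
\[u=\epsilon\,\Psi_G\Big(\exp\sum_{|f_j|=2}f_jz_j/\hbar\Big).\]
Then $u\in k[[z]]$, and $\LH_*(LM;R)\cong\BV(A\otimes R,u\tau_0)$ for every commutative $k$-algebra $R$.
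\end{proposition}

\begin{proof}
The framed map is also symmetric for $H$. Pull back the framed map of Proposition~\ref{Descent} along $M\to BH$. Integration along the fibre of $BH\to BG$ is
\[\pi'(a)=\delta_G^{-1}\sum_{w\in\Gamma_G/\Gamma_H}\operatorname{sgn}(w)\,w(\delta_Ha),\]
and $\int_M=\epsilon\pi'$ for the corresponding orientation. Since $\Psi_T$ commutes with $\Gamma_G$, we have $\pi'\Psi_H=\Psi_G\pi'$. The potential $W_0=\sum f_jz_j$ has coefficients in $P_G$, and $\pi'$ is $P_G$-linear. Hence
\[\int_M\Psi_H(ae^{W_0/\hbar})=\sum_\beta\frac{z^\beta}{\beta!\,\hbar^{|\beta|}}\ \epsilon\,\Psi_G\big(\pi'(a)f^\beta\big).\]

Let $a$ be homogeneous with $\pi'(a)\neq0$. Then $\epsilon\Psi_G(\pi'(a)f^\beta)$ is a multiple of $\hbar^i$, where $2i$ is the degree of $\pi'(a)f^\beta$. We have $i\ge|\beta|$, so no negative power of $\hbar$ occurs. Equality holds only if $\pi'(a)$ is constant and $f^\beta$ involves only generators of degree two. Setting $\hbar=0$ therefore gives $\tau(a\gamma)=u\int_Ma$. Proposition~\ref{MainProp} and Lemma~\ref{Linear} complete the proof.
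\end{proof}

\subsection{Unitary groups}

\begin{proof}[Proof of Theorem A]
Take $k=\Z$ and $G=U(n)$, with the symmetric framed map whose symbol is $x^\alpha\mapsto x^{\underline\alpha}$. The only generator of degree two is $f_1=\sum x_i$. Every monomial of $\delta_G$ has degree $\binom n2$ in the $x_i$, and $\Psi_T(\delta_G)=\delta_G$. So \eqref{Binomial} gives
\[\Psi_T\big(\delta_G\,e^{z_1f_1/\hbar}\big)=\delta_G\,(1+z_1)^{f_1/\hbar-\binom n2}.\]
The unit in Proposition~\ref{Homogeneous} is thus $(1+z_1)^{-\binom n2}$.

Let $J\subset A[[z]]$ be the ideal generated by the partial derivatives of $W_0$ with respect to the generators of $P_H$. By Lemma~\ref{Linear} it maps to zero in $HH^*(A)$. Put $A_T=P_T/(f_1,\dots,f_n)$. This is a free $A$-module with a basis containing $1$, so $A[[z]]/J$ embeds in $A_T[[z]]/JA_T[[z]]$.

In $A_T$ we have $\partial f_j/\partial x_i=(-x_i)^{j-1}$. By the chain rule, the elements
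\[Z_i=z_1-z_2x_i+\dots+z_n(-x_i)^{n-1}\]
lie in $JA_T[[z]]$. As $x_i$ is nilpotent, $z_1$ is nilpotent modulo $J$. The product $\prod_i(1+Z_i)$ is symmetric in the $x_i$, so it equals $(1+z_1)^n$ in $A_T[[z]]$. Hence $(1+z_1)^n\equiv1$ modulo $J$. In particular the exponent $-\binom n2$ may be replaced by $\binom n2$.

The image of $z_1$ in $HH^*(A)$ is $\pm\zeta$. The automorphism of $A$ that acts by $(-1)^i$ in degree $2i$ negates $\zeta$ and preserves $\Delta_0$, so we may take the sign to be positive. This proves the formula for $\Delta$ and the relations for $\zeta$.

Finally, $n$ divides $2\binom n2$, and it divides $\binom n2$ when $n$ is odd. If $2$ is invertible, then $u+1$ is a unit because $u-1$ is nilpotent, and $u^2=1$ gives $u=1$.
\end{proof}

\subsection{Other groups}

\begin{proof}[Proof of Theorem B]
In both cases all generators of $P_G$ have degree at least four, so the unit in Proposition~\ref{Homogeneous} is $1$. We need only find a symmetric framed map.

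In case 2 take $k=\Z$. Lemmas~\ref{Obstruction} and~\ref{FramingsExist} give a framed map $\Z[p]\to C^*(BSp(1))$ that is the identity in cohomology. Its $n$-th tensor power is symmetric.

In case 1, groups of type $A$ are covered by Theorem A. For the others take $k=\Z[1/N_G]$. The torsion primes of $G$, and hence those of $H$, divide $N_G$, so $P_G$ and $P_H$ are polynomial \cite{Bor,Ste}.

Let $\chi_1,\dots,\chi_N$ be the nonzero weights of the vector representation if $G$ is classical, and the roots if $G$ is exceptional. The form $\sum\chi_i\otimes\chi_i$ is perfect over $k$. In the classical case it is twice the standard form. For $G_2,F_4,E_6,E_7,E_8$ it is respectively $8,18,24,36,60$ times the basic form on the coroot lattice, whose determinant is respectively $3,4,3,2,1$.

Let $\langle\ ,\ \rangle$ be the dual form on $H^2(BT;k)$, so that $y=\sum_i\langle y,\chi_i\rangle\chi_i$. Consider the composite
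\[P_T\to k[x_1,\dots,x_N]\to C^*\big((BS^1)^N\big)\to C^*(BT).\]
The first map is the ring homomorphism with $y\mapsto\sum\langle y,\chi_i\rangle x_i$. The second is the tensor power of Proposition~\ref{Circle}, and the third is induced by the characters $\chi_i$. The composite is the identity in cohomology. The Weyl group permutes the $\chi_i$ and commutes with all three maps, so the composite is symmetric.

For the last assertion, let $G$ have rank $r$ and put $A=H^*(G/T;\F_p)$. This is a complete intersection by Note~\ref{AllFlags}. Since $G$ has $p$-torsion, $A$ is not generated in degree two \cite{Bor}. A minimal presentation therefore has $s>r$ generators and $s$ relations. The $s$ classes $[g_j]\in HH^*(A)$ have negative degrees. They are algebraically independent, because they map to the cohomology operators in $\Ext_A(\F_p,\F_p)$, which generate a polynomial ring \cite{Avr2,BR}. So $\sum_{i=0}^q\dim HH^{-i}(A)$ grows at least like $q^s$.

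On the other hand $\Omega(G/T)\simeq T\times\Omega G$. By Bott \cite{Bott}, $H_*(\Omega G;\F_p)$ has the Poincar\'e series of a polynomial ring in $r$ variables. The Serre spectral sequence of $LM\to M$ then gives $\sum_{i=0}^q\dim\LH_i(LM;\F_p)=O(q^r)$.
\end{proof}

\section{Proof of Theorem C}\label{ProofC}

\begin{proof}[Proof of Theorem C]
Let $\Sigma$ be the simplicial complex of $M$. The Borel construction of $M$ is homotopy equivalent to the Davis--Januszkiewicz space
\[DJ=\operatorname*{hocolim}_{\sigma\in\Sigma}\,(BS^1)^\sigma,\]
whose cohomology is $P$ \cite{BP}. For $\sigma\in\Sigma$, the tensor power of Proposition~\ref{Circle} gives a framed map
\[P\to\Z[x_i:i\in\sigma]\to C^*\big((BS^1)^\sigma\big).\]
The framed map of Proposition~\ref{Circle} is compatible with the augmentations, that is, it has a morphism to the identity of $\Z$. The tensor product of $N$ copies of this morphism is a cubical diagram of framed maps. Restricting it to $\Sigma$ makes the maps above into a compatible family. They therefore define a framed map $P\to C^*(DJ)$.

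The ring $P$ embeds in $\prod_\sigma\Z[x_i:i\in\sigma]$, so the symbol is $x^\alpha\mapsto x^{\underline\alpha}$. Pull back along $M\to DJ$, and apply \eqref{Binomial} in each variable with $1+t_i=(1+z)^{v_i}$. For $W=\sum x_it_i$ we obtain
\begin{align*}
\Psi(x^\alpha e^{W/\hbar})&=x^{\underline\alpha}\prod_i(1+t_i)^{x_i/\hbar-\alpha_i}\\
&=x^{\underline\alpha}\,(1+z)^{-\sum_i\alpha_iv_i}\prod_j(1+z_j)^{f_j/\hbar}.
\end{align*}
The last product is $1$, because the $f_j$ vanish in $H^*(M)$. So no negative power of $\hbar$ occurs. The linear part of $W$ is $\sum f_jz_j$, so $W$ is a potential. Integrating over $M$ and setting $\hbar=0$ gives the stated $\tau$, and Proposition~\ref{MainProp} completes the proof.
\end{proof}

\end{document}
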